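\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Optimal Ricci bounds for the Hodge metric]
{Optimal Ricci bounds for the Hodge metric on moduli spaces of polarized Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

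\section{Introduction}

The moduli space $\mi$ of polarized Calabi-Yau $n$-folds carries two natural K\"ahler metrics. The Weil-Petersson metric $\omega_{WP}$ is the curvature of the first Hodge bundle~\cite{T}, and its own curvature has no sign. The Hodge metric $\omega_H$, introduced by Lu~\cite{Lu1}, has nonpositive bisectional curvature, and its holomorphic sectional and Ricci curvatures have negative upper bounds. These bounds are the constants in the Schwarz-Yau lemma for metrics and for volume forms, respectively. This paper is about the best constant for the Ricci curvature.

Let $m=\dim\mi$. For threefolds, Lu~\cite{Lu2} proved that $\omega_H=(m+3)\omega_{WP}+\Ric(\omega_{WP})$ and bounded both curvatures by $-1/((\sqrt m+1)^2+1)$. For fourfolds, Lu and Sun~\cite[Theorem 1.2]{LS} proved that the partial Hodge metric
\[
\omega_{PH}=(m+2)\omega_{WP}+\Ric(\omega_{WP})
\]
equals $\frac12\omega_H$, and bounded both of its curvatures by $-1/(m+4)$. After an effective estimate of X. Wang~\cite{W}, Q. Li~\cite{Li} found the sharp bound for the holomorphic sectional curvature of a period domain in horizontal directions (see also~\cite{BCGT}). It gives $-2/(m+9)$ for threefolds, and $-1/(\min\{m,h^{2,2}\}+4)$ for $\omega_{PH}$.

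The Ricci curvature is a sum of $m$ bisectional curvatures, and the Ricci bounds that come from these works keep only one of them. The other $m-1$ terms can indeed tend to zero together. We show that this forces the first term away from its extreme value, and we compute by how much.

We first fix the terminology; details are in \S\ref{S2}. Hodge numbers refer to primitive cohomology, and the Hodge metric is the trace norm of the Higgs field. A \emph{Calabi-Yau slice} is a horizontal slice of a classifying space with $h^{n,0}=1$ whose tangent space is identified with $\mathrm{Hom}(H^{n,0},H^{n-1,1})$. The local charts of $\mi$ are Calabi-Yau slices. Throughout, $m=h^{n-1,1}$ and $n\geq3$.

Our first result, proved in \S\ref{S4}, sharpens the theorem of Lu and Sun.

\begin{theorem}\label{four}
On a Calabi-Yau slice of weight $4$, and in particular on the moduli space of polarized Calabi-Yau fourfolds,
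\[
\Ric(\omega_{PH})\leq-c_m\,\omega_{PH},\qquad
c_1=\frac15,\quad c_2=\frac2{11},\quad c_m=\frac1{m+3}\ \ (m\geq3).
\]
\end{theorem}

For threefolds the answer involves triangular numbers. Put
\[
k_m=\min\{k\geq0: k(k+1)/2\geq m-1\},\qquad \kappa=\min\{k_m,8\}.
\]
In \S\ref{S5} we prove

\begin{theorem}\label{three}
On a Calabi-Yau slice of weight $3$,
\[
\Ric(\omega_H)\leq-\frac{2}{m+9-\kappa}\,\omega_H .
\]
In particular, $\Ric(\omega_H)\leq-\frac2{m+1}\omega_H$ for $m\geq30$.
\end{theorem}

Both theorems are cases of one formula. Define
\[
N=\sum_p\Big(p-\frac n2\Big)^2h^{p,n-p},\qquad
\delta=\begin{cases}\min\{m-1,2\},& n\text{ even},\\ \kappa/2,& n\text{ odd}.\end{cases}
\]
Thus $N=(m+9)/2$ for $n=3$ and $N=2m+8$ for $n=4$. When the Hodge numbers increase toward the middle, Li's constant is $1/N$.

\begin{theorem}\label{all}
On a Calabi-Yau slice of weight $n$, the inequality
\begin{equation}\label{main}
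\Ric(\omega_H)\leq-\frac1{N-\delta}\,\omega_H
\end{equation}
holds if $n$ is even, if $n=3$, or if $m\leq4$. There is an absolute constant $N_0$ such that it also holds whenever $N\geq N_0$. Hence \eqref{main} holds for all but at most finitely many choices of the weight and the Hodge numbers.
\end{theorem}

In \S\ref{S7} we show that these constants are the right ones.

\begin{theorem}\label{sharp}
For every $n\geq3$ and $m\geq1$ there are Hodge numbers for which the constant in \eqref{main} cannot be increased in the class of Calabi-Yau slices. Theorem~\ref{three} is optimal for every $m$, and its bound is attained for $m\geq30$. Theorem~\ref{four} is optimal for every $m$ and every $h^{2,2}\geq3m-2$.
\end{theorem}

Taking the trace of the earlier Ricci bounds gives a scalar curvature bound of about $-m/N$. A short argument gains a factor $m$.

\begin{theorem}\label{scal}
On a Calabi-Yau slice, the sum of any $k$ eigenvalues of $\Ric(\omega_H)$ with respect to $\omega_H$ is at most $-k^2/N$. In particular the scalar curvature is at most $-m^2/N$. For $n=3,4$ this last bound is attained for every $m$.
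\end{theorem}

\begin{rem}
Three things are not settled here. The constant $N_0$ is not effective, and in the finitely many remaining cases (odd $n\geq5$, $m\geq5$, $N<N_0$) we prove \eqref{main} only with $\delta$ replaced by $1$. Optimality is proved among Calabi-Yau slices, and we do not know whether every constant is approached on an actual moduli space. Finally, for Hodge numbers that do not increase toward the middle, such as $h^{2,2}<m$, Li's bound can be better than \eqref{main}, and we do not determine the optimum.
\end{rem}

\begin{rem}
The comparison of $[A^*,A]$ with a grading element comes from the theory of the moment map~\cite{Ness}, on which~\cite{Li} is based. Cadorel~\cite[\S2.1]{Ca} reduced Ricci bounds for subvarieties of bounded symmetric domains to a pointwise problem of the kind in \S\ref{S3}. The topological step in \S\ref{S4} is in the spirit of the theorems on multiple eigenvalues in~\cite{FL,Lax}.
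\end{rem}

\section{Preliminaries}\label{S2}

Let $(H,Q)$ be a complexified polarized Hodge structure of weight $n$, with the Hodge inner product $\langle\,,\rangle$. We call $H_d=H^{n/2+d,n/2-d}$ the part of \emph{degree} $d$, and let $E$ act on $H_d$ as multiplication by $d$. Let $J$ be the antiunitary operator defined by $\langle u,v\rangle=Q(u,Jv)$. Then $JH_d=H_{-d}$ and $J^2=(-1)^n$.

Let $\fg$ be the Lie algebra of $Q$-skew endomorphisms, and $\fg^{-1}$ the subspace of those that lower the degree by one. For $X\in\fg$ we have $X^*=-JXJ^{-1}$. We write $|X|^2=\tr X^*X$, so that $N=|E|^2$. For commuting $A,B\in\fg^{-1}$, expanding the traces gives
\begin{equation}\label{tr}
\tr(E[A^*,A])=|A|^2,\qquad \tr([A^*,A][B^*,B])=|[A^*,B]|^2.
\end{equation}

\begin{lemma}\label{sym}
{\rm (1)} Let $B\in\fg^{-1}$. If $z\in H_d$ is an eigenvector of $B^*B$ with nonzero eigenvalue, then $JBz\in H_{1-d}$ is an eigenvector with the same eigenvalue. The nonzero spectra of $B^*B$ on $H_d$ and $H_{1-d}$ agree, with multiplicities.

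{\rm (2)} If $n$ is even, $X\in\fg$ and $|u|=1$, then $|X|^2\geq2|Xu|^2$.
\end{lemma}

{\bf Proof.} (1) follows from $B^*BJ=JBB^*$. For (2), there is an orthonormal basis in which $Q$ is the identity matrix. In it $X$ is skew-symmetric, so its nonzero singular values occur in pairs. \qed

\medskip
On a horizontal slice the Higgs field $\theta$ maps each tangent space isomorphically onto an abelian subspace $\fa\subset\fg^{-1}$. The Hodge metric is $|\xi|^2=|\theta(\xi)|^2$. It is K\"ahler~\cite{Lu1}, and this normalization is the one in~\cite[\S6]{LS}.

\begin{definition}
Let $H^{n,0}=\C\Omega$. An abelian subspace $\fa\subset\fg^{-1}$ is of \emph{Calabi-Yau type} if $B\mapsto B\Omega$ is an isomorphism from $\fa$ to $H^{n-1,1}$. A Calabi-Yau slice is a horizontal slice all of whose tangent spaces are of this type.
\end{definition}

For $A\in\fg^{-1}$ and a subspace $\fb\subset\fg^{-1}$ with orthonormal basis $B_j$, we shall always write
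\[
\mu=[A^*,A],\qquad \beta=\sum_j|[A^*,B_j]|^2 .
\]
The number $\beta$ does not depend on the basis, and it does not increase when $\fb$ is replaced by a subspace. We also use the function
\[
\phi(u)=1-(1-u)_+^2,\qquad u\geq0 .
\]
It is concave, nondecreasing and subadditive, and $\min\{u,1\}\leq\phi(u)\leq\min\{2u,1\}$.

\section{Curvature of the Hodge metric}\label{S3}

\begin{lemma}\label{curv}
Let $u_1,\dots,u_m$ be an orthonormal basis of $\fa$ and $A=\theta(\xi)$. Then
\begin{equation}\label{ric}
-\Ric(\xi,\bar\xi)\geq\sum_j|[A^*,u_j]|^2 .
\end{equation}
Every subspace $\fa$ of Calabi-Yau type is the tangent space of a Calabi-Yau slice at a point where equality holds in \eqref{ric} for all $\xi$.
\end{lemma}

{\bf Proof.} By Griffiths' formula~\cite[Lemma 7.18]{Sch}, the curvature of the Hodge bundles in the direction $(\xi,\bar\xi)$ is $[A^*,A]$. The tangent bundle is a holomorphic subbundle of the Hodge bundle $\fg^{-1}$. By \eqref{tr} and the Gauss equation, the bisectional curvature in the directions $A,B\in\fa$ is
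\[
-|[A^*,B]|^2-|II(A,B)|^2,
\]
where $II$ is the second fundamental form. This gives \eqref{ric}.

Given $\fa$, let $F$ be the Hodge filtration and consider $t\mapsto\exp(\sum t_ju_j)F$ for small $t$. This is a Calabi-Yau slice, because the $u_j$ commute. At the point $t$, decompose the constant endomorphism $u_j$ by degree as $\theta(\partial_j)+u_j^0+u_j^1+\cdots$. Flatness of $u_j$ gives $\nabla'\theta(\partial_j)+[\theta,u_j^0]=0$, where $\nabla$ is the Chern connection. At $t=0$ we have $u_j^0=0$, so $II=0$ there. \qed

\medskip
{\bf Proof of the inequality in Theorem~\ref{scal}.} Let $u_1,\dots,u_k$ be orthonormal in $\fa$ and put $X=\sum_{i\leq k}[u_i^*,u_i]$. By \eqref{ric} and \eqref{tr},
\[
-\sum_{i\leq k}\Ric(u_i,\bar u_i)\geq\sum_{i,j\leq k}|[u_i^*,u_j]|^2=|X|^2\geq\frac{(\tr EX)^2}{|E|^2}=\frac{k^2}N. \qed
\]

The next lemma reduces Theorem~\ref{all} to an inequality for commuting matrices.

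\begin{lemma}\label{red}
Let $0\leq\delta<N$. Suppose that
\begin{equation}\label{key}
|E-\mu|^2+(N-\delta)\beta\geq\delta
\end{equation}
for every $A\in\fg^{-1}$ and every $(m-1)$-dimensional subspace $\fb\subset\fg^{-1}$ commuting with $A$. Then \eqref{main} holds.
\end{lemma}

{\bf Proof.} Scale $\xi$ so that $|A|^2=N-\delta$, and let $\fb=\fa\cap A^\perp$. By \eqref{tr}, $|\mu|^2=|E-\mu|^2+N-2\delta$. Hence
\[
-\Ric(\xi,\bar\xi)\geq\frac{|\mu|^2}{N-\delta}+\beta\geq1=\frac{|\xi|^2}{N-\delta}. \qed
\]

For $m=1$ we have $\delta=0$, and \eqref{key} is trivial.

\section{The Ricci curvature in even dimensions}\label{S4}

\begin{lemma}\label{lip}
Let $A,B\in\fg^{-1}$ commute, and let $s_i$ be the eigenvalues of $B^*B$. For every $\gamma>0$,
\[
|E-\mu|^2+\gamma|[A^*,B]|^2\geq\frac12\sum_i\phi(\gamma s_i).
\]
\end{lemma}

{\bf Proof.} Choose orthonormal bases $e_i$ and $e_i'$ of $H$ with $Be_i=\sigma_ie_i'$, where $\sigma_i^2=s_i$ and the $e_i$ are homogeneous. Put $a_{ij}=\langle Ae_j,e_i\rangle$ and $a'_{ij}=\langle Ae'_j,e'_i\rangle$. The relation $AB=BA$ reads $\sigma_ja'_{ij}=\sigma_ia_{ij}$. So, unless $\sigma_i=\sigma_j=0$, we can write $a_{ij}=\sigma_jc_{ij}$ and $a_{ij}'=\sigma_ic_{ij}$. Set $c_{ij}=0$ otherwise. Since $\langle[A,B^*]e_j',e_i\rangle=\sigma_ja_{ij}-\sigma_ia'_{ij}$, we get
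\[
|[A^*,B]|^2=\sum|c_{ij}|^2(s_j-s_i)^2 .
\]
Let $f(s)=\frac12\min\{\gamma s,1\}$, $f_i=f(s_i)$ and $Z=f(B^*B)-f(BB^*)$. Then
\begin{align*}
\tr(\mu Z)&=\sum(|a_{ij}|^2-|a'_{ij}|^2)(f_j-f_i)\\
&=\sum|c_{ij}|^2(s_j-s_i)(f_j-f_i)\leq\frac\gamma2|[A^*,B]|^2 .
\end{align*}
Also $\tr(EZ)=\sum f_i$, and $|Z|^2\leq2\sum f_i^2$ because $Z$ is a difference of nonnegative operators. The lemma follows from
\[
|E-\mu|^2\geq2\tr((E-\mu)Z)-|Z|^2
\]
and $2f_i(1-f_i)=\frac12\phi(\gamma s_i)$. \qed

\medskip
The main result of this section also covers small $m$ in odd weight.

\begin{prop}\label{pencil}
Let $\fb\subset\fg^{-1}$ commute with $A\in\fg^{-1}$. Put $(\nu,\Gamma)=(2,6)$ if $n$ is even and $(\nu,\Gamma)=(1,5)$ if $n$ is odd.

{\rm (1)} If $\dim\fb\geq1$, then $|E-\mu|^2+\nu\beta\geq\nu/2$.

{\rm (2)} If $\dim\fb\geq2$, then $|E-\mu|^2+\nu\Gamma\beta\geq\nu$.
\end{prop}

{\bf Proof.} Let $H^+=\bigoplus_{d\geq1}H_d$ for even $n$, and $H^+=H$ for odd $n$. For a unit vector $B\in\fb$, let $t_1\geq t_2\geq\cdots$ be the eigenvalues of $\nu B^*B$ on $H^+$. By Lemma~\ref{sym}, $\sum t_i=1$, and Lemma~\ref{lip} gives, for every $a>0$,
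\begin{equation}\label{sum}
|E-\mu|^2+\nu a\beta\geq\frac\nu2\sum\phi(at_i).
\end{equation}
Taking $a=1$ proves (1).

For (2) we may assume $\dim\fb=2$. Suppose $t_1\leq1-1/\Gamma$ for some unit $B$. Then the $t_i$ split into two groups, each with sum at least $1/\Gamma$: take as one group the shortest initial segment with that property. By subadditivity $\sum\phi(\Gamma t_i)\geq2$, and we are done by \eqref{sum}.

So assume $t_1>1-1/\Gamma$ on the whole unit sphere $S^3\subset\fb$. Then $t_1$ is simple. Its eigenline $\ell(B)$ depends continuously on $B$ and lies in a fixed $H_d$. Let $\psi(B,z)$ be a continuous function of $B\in S^3$ and of a unit vector $z\in\ell(B)$, such that
\[
\psi(e^{is}B,e^{is'}z)=e^{i(s+2s')}\psi(B,z).
\]
We claim that $\psi$ has a zero. Otherwise the set $\{\psi>0\}$ is a double cover of $S^3$. The loop $e^{is}B$, $0\leq s\leq2\pi$, lifts to the path $(e^{is}B,e^{-is/2}z)$, which is not closed. This is impossible, since $S^3$ is simply connected.

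If $n$ is odd, Lemma~\ref{sym} shows that $JBz$ is a nonzero multiple of $z$. Then $\psi=Q(Bz,z)$ has no zero, a contradiction.

If $n$ is even, choose a zero $(B,z)$ of $\psi=Q(Az,Bz)$. The largest eigenvalue of $B^*B$ on $H$ is $s=t_1/2$, with eigenspace spanned by $z$ and $JBz$. The other eigenvalues are at most $(1-t_1)/2$. The vector $Az$ is orthogonal to $z$ by degree, and to $JBz$ because $\psi=0$. For the unit vector $w=Bz/\sqrt s$ we have
\[
[A,B^*]w=s^{-1/2}(s-B^*B)Az .
\]
Lemma~\ref{sym}(2) and $t_1>5/6$ now give
\[
\beta\geq2|[A,B^*]w|^2\geq\frac{(2t_1-1)^2}{t_1}|Az|^2\geq\frac8{15}|Az|^2 .
\]
On the other hand $\langle(E-\mu)z,z\rangle\geq1-|Az|^2$, since $d\geq1$. By Lemma~\ref{sym}(2) again,
\[
|E-\mu|^2\geq2(1-|Az|^2)_+^2\geq2-4|Az|^2\geq2-12\beta. \qed
\]

\medskip
{\bf Proof of Theorem~\ref{four}, and of \eqref{main} for $n$ even or $m\leq4$.} Let $m\geq2$. For even $n$ we have $N\geq2m+8$, so $N-\delta\geq11$, and $N-\delta\geq12$ if $m\geq3$. Thus Proposition~\ref{pencil} gives \eqref{key}. For $n=4$, substituting $\omega_H=2\omega_{PH}$ and $N=2m+8$ in \eqref{main} gives Theorem~\ref{four}.

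For odd $n$ we have $N\geq(m+9)/2$. So Proposition~\ref{pencil} gives \eqref{key} with $\delta=1/2$ for $m=2$, and with $\delta=1$ for every $m\geq3$. These are the required values when $m\leq4$. \qed

\section{The Ricci curvature for threefolds}\label{S5}

In this section $n=3$ and $m\geq5$, so that $3\leq\kappa\leq8$. Put
\[
l=\frac{\kappa(\kappa-1)}2+1,\qquad\gamma=m+9-\kappa .
\]
By the definition of $\kappa$ we have $l\leq m-1$. Hence $\gamma-4$ is at least $7$, $9$, $12$ for $\kappa=3$, $\kappa=4$, $\kappa\geq5$, respectively. It suffices to prove \eqref{key} when $\dim\fb=l$.

Choose an orthonormal basis $\Omega,e_i,Je_i,J\Omega$ of $H$, with $e_i\in H^{2,1}$. An element $B\in\fg^{-1}$ is then a pair $(y,S)$, where $y=B\Omega\in\C^m$ and $S$ is the symmetric matrix of $B:H^{2,1}\to H^{1,2}$. We have $|B|^2=2|y|^2+|S|^2$. Write
\[
\sqrt2A=(x,C),\qquad \eta=|x|^2,\qquad G=C^*C .
\]
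Every $B=(y,S)\in\fb$ satisfies $Sx=Cy$, and
\[
|[A^*,B]|^2=q(B):=|x^*y|^2+|\eps|^2,\qquad \eps=xy^*-\bar SC .
\]
Also $|E-\mu|^2=L/2$, where $L=(\eta-3)^2+|G-xx^*-1|^2$. So \eqref{key} becomes
\begin{equation}\label{goal}
L+\gamma\beta\geq\kappa .
\end{equation}
We may assume $L<\kappa$. Then $\eta>3-\sqrt8>1/6$.

Let $g_1\leq\cdots\leq g_m$ be the eigenvalues of $G$, and $\phi_i=\phi(g_i)$. Put $\hat x=x/|x|$, $t=\langle G\hat x,\hat x\rangle$, $G_-=(1-G)_+$ and $\Delta=(G-1)_+-xx^*$. Define
\[
e=(\eta-3)^2+|\Delta|^2+2\langle G_-x,x\rangle,\qquad L_0=(\eta-3)^2+(t-\eta-1)^2 .
\]
Then
\begin{equation}\label{split}
L=e+\sum_{i\geq1}(1-\phi_i),\qquad L\geq L_0+\sum_{i\geq2}(1-\phi_i).
\end{equation}
The first relation is the expansion of $|\Delta-G_-|^2$. The second is Cauchy interlacing for the compression of $G$ to $x^\perp$.

Since $(4-t)^2\leq2L_0<16$, we have $|Cx|^2=\eta t>0$. Put
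\[
v=\frac{\bar{Cx}}{|Cx|},\qquad w=2+\eta+\sqrt2|\Delta|,\qquad \rho=\frac{\eta t}w,\qquad\tau=4+\frac1{4\eta},
\]
and consider the Hermitian form
\[
\Phi(B)=2|y|^2+2\tr(S^*\phi(CC^*)S).
\]

\begin{lemma}\label{est}
For $B=(y,S)\in\fb$ we have

{\rm (1)} $\Phi(B)\leq4q(B)+\tau|y|^2$;

{\rm (2)} $q(B)\geq\eta|\hat x^*y|^2+\rho(|y|^2-|v^*y|^2)$.

\noindent Moreover,

{\rm (3)} if $e<1$, the angle $\alpha$ between the complex lines of $x$ and $v$ satisfies $\sin\alpha\leq\sqrt e/2$.
\end{lemma}

{\bf Proof.} (1) Let $\pi=1-\hat x\hat x^*$. Splitting $\eps$ into $\hat x^*\eps$ and $\pi\eps$, and using $Sx=Cy$, we get
\[
|\eps|^2=\eta^{-1}|(\eta-G)y|^2+|\pi\bar SC|^2 .
\]
Now split $S$ into $S\pi$ and $S\hat x$. Using $\phi(u)\leq2u$ on the first part and $\phi\leq1$ on the second,
\[
\tr(S^*\phi(CC^*)S)\leq2|\pi\bar SC|^2+\eta^{-1}\langle Gy,y\rangle .
\]
Finally $2G\leq2\eta+\frac14+4(\eta-G)^2$. These three relations give (1).

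(2) By Takagi's factorization we may assume $C=\mathrm{diag}(\sqrt{g_i})$. The matrix $C\bar SC$ is symmetric, so
\[
\sqrt{g_i}\,\eps_{ij}-\sqrt{g_j}\,\eps_{ji}=(Cx)_i\bar y_j-(Cx)_j\bar y_i .
\]
Apply the Cauchy-Schwarz inequality and sum over $i<j$. This gives
\[
\eta t(|y|^2-|v^*y|^2)\leq(g_m+g_{m-1})|\eps|^2 .
\]
Since $G\leq1+xx^*+\Delta$, we have $g_m+g_{m-1}\leq w$.

(3) We have $\langle Gv,v\rangle=|G\hat x|^2/t\geq t$. Substitute $G=1+xx^*+\Delta-G_-$ on both sides, and put $b=\langle G_-\hat x,\hat x\rangle$. Then
\begin{align*}
\eta\sin^2\alpha&\leq\tr(\Delta(vv^*-\hat x\hat x^*))+b\leq\sqrt2\,|\Delta|\sin\alpha+b\\
&\leq\tfrac12\eta\sin^2\alpha+\eta^{-1}|\Delta|^2+b .
\end{align*}
With $a=3-\eta$ this yields $\eta^2\sin^2\alpha\leq2(e-a^2)$. As $e<1$, we also have
\[
e\eta^2-8(e-a^2)\geq e(\eta^2+8a^2-8)=e(3a-1)^2\geq0 ,
\]
and (3) follows. \qed

\begin{lemma}\label{count}
Let $0\leq c\leq1$. Suppose that $c\tau|y|^2\leq(\gamma-4)q(B)$ on a $d$-dimensional subspace of $\fb$. Then for $j=0,1$,
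\[
\sum_{i>j}(1-\phi_i)+\gamma\beta\geq\min_{k\geq0}\Big\{(k-j)_++c\Big(d-\frac{k(k+1)}2\Big)_+\Big\}.
\]
\end{lemma}

{\bf Proof.} By Lemma~\ref{est}(1), $c\Phi\leq\gamma q$ on the subspace. So the left side is at least $\sum_{i>j}(1-\phi_i)+c\tr\Phi$, the trace being taken over the subspace.

Fix the subspace and an eigenbasis of $CC^*$. The last expression is then an affine function of $(\phi_i)$ on the simplex $0\leq\phi_1\leq\cdots\leq\phi_m\leq1$. A vertex of this simplex consists of $k$ zeros followed by ones. At such a vertex, $\Phi(B)$ is at least $|B|^2$ minus the squared norm of the leading $k\times k$ block of $S$. Hence $\tr\Phi\geq(d-k(k+1)/2)_+$ there. \qed

\medskip
{\bf Proof of Theorem~\ref{three}.} We prove \eqref{goal} in three cases. The expression in braces in Lemma~\ref{count} is concave in $k$ on the range $k\geq j$, $k(k+1)/2\leq d$, so on that range only the endpoints matter. Recall that $L_0<2$ implies $t>2$.

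\emph{Case 1: $L_0<2$ and $e<1$.} Here $\eta>2$ and $|\Delta|<1$, so $\tau<33/8$ and $\rho>4/(4+\sqrt2)>0.73$. The operator norm of $\hat x\hat x^*-vv^*$ is $\sin\alpha$. Thus Lemma~\ref{est} gives
\[
q(B)\geq0.73(1-\sqrt e/2)|y|^2\qquad\text{on }\fb .
\]
Take $c=1-e/2$. Then $c\leq\frac65(1-\sqrt e/2)$, and $\frac65\cdot\frac{33}8<7\cdot0.73$. So Lemma~\ref{count} applies with $d=l$ and $j=0$. By \eqref{split},
\[
L+\gamma\beta\geq e+\min\{cl,\ \kappa-1+c\}.
\]
This is at least $\kappa$, because $e+c\geq1$ and $e+cl\geq1+l/2\geq\kappa$.

In the other two cases we use a subspace of $\fb$ of dimension $d=l-1=\kappa(\kappa-1)/2$ on which $v^*y=0$. By Lemma~\ref{est}(2), Lemma~\ref{count} applies to it as soon as
\begin{equation}\label{adm}
c\tau\leq(\gamma-4)\rho .
\end{equation}

\emph{Case 2: $L_0<2$ and $e\geq1$.} Here $\eta>1.58$ and $\sqrt2|\Delta|<4$. So $\tau<4.16$ and $\rho>2\eta/(6+\eta)>0.41$. Thus \eqref{adm} holds for $c=2/\kappa\leq2/3$. Taking $j=0$, we get $L+\gamma\beta\geq e+\kappa-1\geq\kappa$.

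\emph{Case 3: $L_0\geq2$.} Take
\[
c=\frac{\kappa-L_0}{d-1}=\frac{2}{\kappa+1}\cdot\frac{\kappa-L_0}{\kappa-2}\leq\frac2{\kappa+1}.
\]
If \eqref{adm} holds, then Lemma~\ref{count} with $j=1$ gives
\[
L+\gamma\beta\geq L_0+\min\{c(d-1),\ \kappa-2\}=\kappa .
\]
It remains to check \eqref{adm}.

For $\kappa=3,4$ we use $\eta>3-\sqrt\kappa\geq1$, $t>4-\sqrt{2\kappa}$ and $|\Delta|<\sqrt\kappa$. They give $\tau<4.25$, and $\rho>0.34$ for $\kappa=3$, $\rho>0.2$ for $\kappa=4$. Then \eqref{adm} follows from $\frac12\cdot4.25<7\cdot0.34$ and $\frac25\cdot4.25<9\cdot0.2$.

For $\kappa\geq5$ we use the identity
\[
4\eta t=8-L_0+(\eta-1)^2+(\eta+t-1)^2 .
\]
Since $\frac{\kappa-L_0}{\kappa-2}\leq\frac{8-L_0}6$, it gives $c\leq(8-L_0)/18\leq2\eta t/9$. If $\eta\geq1$, then $\tau\leq4.25$ and $w\leq5+\sqrt{3e}<10$. If $\eta<1$, then $\tau<5.5$ and $w<7$. In both cases $\tau w<43$, so $c\tau<\frac{86}9\rho<12\rho$. This finishes the proof. \qed

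\section{The Ricci curvature in higher odd dimensions}\label{S6}

The following proposition and Lemma~\ref{red} complete the proof of Theorem~\ref{all}, with $N_0=\gamma_0+4$. For the last sentence of that theorem, note that $\dim H\leq4N$ and $n^2\leq2N$ when $n$ is odd.

\begin{prop}\label{odd}
There is an absolute constant $\gamma_0$ with the following property. Let $n$ be odd and $1\leq\kappa\leq8$. Let $\fb\subset\fg^{-1}$ have dimension $l=\kappa(\kappa-1)/2+1$ and commute with $A\in\fg^{-1}$. Then
\[
|E-\mu|^2+\gamma_0\beta\geq\kappa/2 .
\]
\end{prop}

{\bf Proof.} Suppose not. Then for some $\kappa$ there is a sequence of data $(H,A,\fb)$, of varying weight and dimension, such that
\begin{equation}\label{contra}
|E-\mu|^2+\gamma\beta<\kappa/2,\qquad\gamma\to\infty .
\end{equation}
In particular $\beta\to0$. We pass to subsequences freely, and implied constants may depend on the subsequence.

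\emph{Step 1: a finite-dimensional limit.} Let $B_1,\dots,B_l$ be an orthonormal basis of $\fb$. By Lemma~\ref{lip}, at most seven eigenvalues of $B_i^*B_i$ exceed $1/\gamma$, and the others add up to less than $8/\gamma$. So the operators
\[
M=\sum B_i^*B_i,\qquad \hat M=M+\sum B_iB_i^*
\]
are within $o(1)$ in trace norm of operators of bounded rank. We may assume that their eigenvalues, in decreasing order, converge.

Let $\Pi$ be the spectral projection of $M$ or $\hat M$ for the eigenvalues whose limits exceed a given number $s_0\geq0$. These eigenvalues are separated from the others by a fixed gap. Since $[A,B_i]=0$, both $|[A,M]|^2$ and $|[A,\hat M]|^2$ are $O(\beta)$. Hence $|[A,\Pi]|^2=O(\beta)$. With $A_\Pi=\Pi A\Pi$, it follows that
\begin{equation}\label{second}
\Pi\mu\Pi=[A_\Pi^*,A_\Pi]+O(\beta),\qquad\tr(\mu\Pi)=O(\beta).
\end{equation}

Now take $\hat M$ and $s_0=0$. The range $H'$ of $\Pi$ is graded, $J$-invariant and of fixed dimension, and $B_i-\Pi B_i\Pi\to0$. Split $H'$ into maximal runs of consecutive degrees. On each run $[A_\Pi^*,A_\Pi]$ has trace zero, so the mean of $E$ is bounded, by \eqref{contra} and \eqref{second}. Therefore $E$ is bounded on $H'$, and so is $|A_\Pi|^2=\tr(E[A_\Pi^*,A_\Pi])$.

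We can thus identify the spaces $H'$, with their gradings and $J$, and pass to the limit. We obtain $Q$-skew operators $A,B_1,\dots,B_l$ of degree $-1$ on $H'$. The $B_i$ are orthonormal and commute with both $A$ and $A^*$. The operator $\hat M$ is invertible, and $|E-\mu|^2\leq\kappa/2\leq4$.

\emph{Step 2: the structure of the limit.} Write $H'$ as an orthogonal sum of minimal graded subspaces invariant under $A$ and $A^*$. For a summand $W$, let $j$ be its dimension and $c$ the mean of $E$ on it. As $\mu$ has trace zero on $W$, the summand contributes at least $jc^2$ to $|E-\mu|^2$. By $J$, the pairs $(j,c)$ and $(j,-c)$ occur equally often.

By Schur's lemma, the $B_i$ connect only summands with the same $j$ and with values of $c$ differing by $1$. Between two summands there is at most one such map up to scale. Since $\hat M$ is invertible, every summand is connected to another one.

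If $j\leq3$, the graded pieces of $W$ are lines in consecutive degrees. (A map between just two degrees splits by its singular value decomposition.) So $c\in\Z+\frac12$ for $j=1,3$, and $c\in\Z$ for $j=2$.

(i) Suppose some summand has $c>1/2$. We may choose it connected to a summand with mean $c-1$. If $j=1,3$, the contribution of the means $\pm c$ is at least $9/2$, which is too large. If $j\geq4$ and $c=1$, it is at least $8$. If $j\geq4$ and $c\neq1$, the four distinct means $\pm c,\pm(c-1)$ contribute at least $2j(c^2+(c-1)^2)>4$.

So $j=2$ and $c=1$, and the means $\pm1$ already contribute $4$. Hence $\kappa=8$ and $H'=W\oplus W_0\oplus JW$, where $W$ is a sum of two lines of degrees $\frac32,\frac12$ and all summands of $W_0$ have mean $0$. Each $B_i$ has two blocks, $W\to W_0$ and $W_0\to JW$, which are $Q$-adjoint up to sign. By Schur's lemma and orthonormality, $B_i^*B_k=\delta_{ik}/4$ on $W$ and $B_iB_k^*=\delta_{ik}/4$ on $JW$. Therefore $M=l/4$ on $W$, and $M\leq1/4$ on $W^\perp$.

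(ii) Otherwise all means are $\pm1/2$, and $j\neq2$. Among the summands with $c=1/2$, let $k$ have $j=1$ and let $p$ have $j\geq3$. Then $k+3p\leq\kappa$, and counting the possible $B_i$ gives
\[
l\leq k(k+1)/2+p^2 .
\]
For $p=1,2$ the right side is at most $\kappa(\kappa-1)/2<l$. So $p=0$, and then $k=\kappa$. Thus $M$ is positive definite on the $\kappa$-dimensional space $W=H'_{1/2}$ and vanishes on $W^\perp$.

\emph{Step 3: return to the sequence.} In both cases $W$ is the limit of the ranges of spectral projections $\Pi_1$ of $M$, of the kind considered in Step 1. Eventually $\Pi_1$ has the same graded dimensions as $W$. So it lies in positive degrees, and
\[
2(\tr E\Pi_1)^2/\operatorname{rank}\Pi_1=\kappa/2 .
\]
Apply the Cauchy-Schwarz inequality on the range of $\Pi_1$ and on its image under $J$. By \eqref{second},
\[
|E-\mu|^2\geq\frac{2(\tr(E-\mu)\Pi_1)^2}{\operatorname{rank}\Pi_1}=\frac\kappa2-O(\beta).
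\]
This contradicts \eqref{contra}. \qed

\section{Optimality of the constants}\label{S7}

We use the following Hodge structures, with Tate twists understood.

Let $\Sigma_j$ be the $j$-th symmetric power of a Hodge structure of weight one and rank two. It has an element $s\in\fg^{-1}$ with $[s^*,s]=E$.

Let $T_b$, $b\geq1$, have Hodge numbers $(1,b,1)$. Its space $\fg^{-1}\cong\C^b$ is abelian, and has a basis $v_1,\dots,v_b$ with $[v_1^*,v_1]=E$. The product of two elements of an isotropic subspace of $\C^b$ is zero.

In weight $n$ put $P_1=\Sigma_n$ with $A_0=s$. For $r\geq2$ put $P_r=\Sigma_{n-2}\otimes T_{r-1}$ with $A_0=s+v_1$. Then $[A_0^*,A_0]=E$, and $A_0,v_1,\dots,v_{r-1}$ span a subspace of Calabi-Yau type.

\begin{lemma}\label{lim}
Let $A\in\fg^{-1}$ satisfy $[\mu,A]=-A$ and $|E-\mu|^2=\delta$. Suppose that subspaces $\fa_\Lambda\ni A$ of Calabi-Yau type converge, as $\Lambda\to\infty$, to $\C A\oplus\fb$, where $\fb$ commutes with $A^*$. Then the constant $1/(N-\delta)$ cannot be increased for these Hodge numbers.
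\end{lemma}

{\bf Proof.} We have $|\mu|^2=|A|^2=\tr(E\mu)$, so $|A|^2=N-\delta$. The space $\fb$ commutes with $\mu$, and hence is orthogonal to $A$. On the slices given by Lemma~\ref{curv}, $-\Ric(A,\bar A)/|A|^2$ therefore tends to $|\mu|^2/|A|^4=1/(N-\delta)$. \qed

\medskip
{\bf Proof of Theorem~\ref{sharp}.} For $m=1$ take $H=P_1$. For $m\geq2$ choose a Hodge structure $K$, an element $A_1\in\fg^{-1}(K)$, and an $(m-1)$-dimensional subspace $\fb\subset\fg^{-1}(K)$ as follows.
\[
\begin{array}{cllll}
 & & K & A_1 & \fb\\ \hline
(a)& n\text{ even},\ m=2 & \Sigma_1\otimes\Sigma_1 & s\otimes1 & \C(1\otimes s)\\
(b)& n\text{ even},\ m\geq3 & T_{2m-2} & 0 & \text{isotropic}\\
(c)& n\text{ odd},\ k_m\leq7 & \Sigma_1^{\oplus k_m} & 0 & \text{arbitrary}\\
(d)& n\text{ odd},\ k_m\geq8 & \Sigma_1\otimes T_{2m-2} & s\otimes1 & 1\otimes\text{isotropic}
\end{array}
\]
In each case $\fb$ commutes with $A_1$ and $A_1^*$, and $BB'=0$ for all $B,B'\in\fb$. The value of $|E-[A_1^*,A_1]|^2$ is $1$, $2$, $k_m/2$, $4$, respectively, which is $\delta$. So $A=A_0\oplus A_1$ on $P_r\oplus K$ satisfies the first hypotheses of Lemma~\ref{lim}. It remains to construct $\fa_\Lambda$.

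\emph{The case $n\geq6$, and the case $n=5$ of (c).} Here $K$ has no part of degree $\geq n/2-1$. Let $H=P_m\oplus K$, and let $B_1,\dots,B_{m-1}$ be a basis of $\fb$. Take the span of $A$ and the elements $v_i\oplus\Lambda B_i$.

\emph{The case $n=4$, and the case $n=5$ of (d).} Here the top degree of $K$ is $n/2-1$, and that part is a line $\C z_0$. Let $H=P_{m-1}\oplus K$, and let $B_0,\dots,B_{m-2}$ be a basis of $\fb$. The commuting operators $A$ and $v_i\oplus\Lambda B_i$, $1\leq i\leq m-2$, make $H$ a module over a polynomial ring.

The summand $P_{m-1}$ is generated by $\Omega$. Its relations are generated by polynomials of degree at least $2$ in the $v_i$ and one homogeneous polynomial of degree at least $n-1$. They all kill $z_0$, since $B_iB_j=0$ and $K$ has only $n-1$ degrees. So there is a module map $\chi:P_{m-1}\to K$ with $\chi(\Omega)=z_0$. Since $B_iB_j=0$, we have $|\chi|=O(\Lambda)$.

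Let $\chi^\dagger$ be the $Q$-adjoint of $\chi$. The operator $\chi-\chi^\dagger+\Lambda^2B_0$ lies in $\fg^{-1}$, commutes with the operators above, and sends $\Omega$ to $z_0$. Together they span a subspace $\fa_\Lambda$ of Calabi-Yau type, which converges to $\C A\oplus\fb$.

For $n=4$ all the examples have $h^{2,2}\leq3m-2$. Adding a constant summand of type $(2,2)$ gives every larger value.

\emph{The case $n=3$.} Subspaces of Calabi-Yau type correspond to cubic forms $\mathcal C$ on $H^{2,1}$, by $y\mapsto(y,\mathcal C(y,\cdot,\cdot))$.

In case (c) put $k=k_m$ and $r=m-k\geq1$, and let $H=P_r\oplus K$. Let $\mathcal C_0$ be the cubic form of $P_r$. Let $u_1,\dots,u_{r-1}$ be independent linear forms on $P_r^{2,1}$ vanishing at $A_0\Omega$, and let $z_1,\dots,z_k$ be coordinates on $K^{2,1}$. Since $r-1\leq k(k-1)/2$, we can choose distinct square-free quadratic monomials $p_1,\dots,p_{r-1}$ in the $z_i$. Take
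\[
\mathcal C=\mathcal C_0+\Lambda\sum_ju_jp_j(z)+\Lambda^2\sum_iz_i^3 .
\]
The corresponding subspaces contain $A$. They converge to $\C A\oplus\fb$, where $\fb\subset\fg^{-1}(K)$ is spanned by the quadratic forms $p_j$ and $z_i^2$.

In case (d), which is the case $m\geq30$, take $H=P_m=\Sigma_1\otimes T_{m-1}$, $A=s\otimes1$, and the fixed subspace spanned by $A$ and the $v_i$. Then $|E-\mu|^2=4$, and equality holds in the direction $A$. This slice is an open subset of the product of the upper half plane and a domain of type IV. \qed

\medskip
{\bf Proof of the last statement of Theorem~\ref{scal}.} Let $e_i$ be an orthonormal basis of $H^{n-1,1}$. Define $B_i\in\fg^{-1}$ by $B_i\Omega=e_i$ and $B_ie_j=\lambda\delta_{ij}w_i$. Here $w_i=Je_i$ for $n=3$, and the $w_i$ are real orthonormal vectors in $H^{2,2}$ for $n=4$. The $B_i$ commute, are orthogonal, and have equal norms. The operator $\sum[B_i^*,B_i]$ equals $m$ on $H^{n,0}$ and $\lambda^2-1$ on $H^{n-1,1}$, and for $n=4$ it vanishes on $H^{2,2}$. It is a multiple of $E$ when $\lambda^2=1+m(n-2)/n$. On the slice given by Lemma~\ref{curv}, all the inequalities in the proof of Theorem~\ref{scal} are then equalities for $k=m$. \qed

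\begin{rem}
For $n\geq5$ we may add to the examples of Theorem~\ref{sharp} any number of copies of $\Sigma_{n-4}$, on which $A$ acts as $s$ and the other generators act as zero. So there are optimal examples with $N$ arbitrarily large. In particular, among Calabi-Yau slices of a given weight $n\geq3$, a negative Ricci bound depending on $m$ alone exists exactly for $n=3$ and $n=4$.
\end{rem}

\begin{thebibliography}{10}

\bibitem{BCGT}
O.~Biquard, B.~Collier, O.~Garc\'ia-Prada, and D.~Toledo.
\newblock Arakelov-Milnor inequalities and maximal variations of Hodge structure.
\newblock arXiv:2101.02759.

\bibitem{Ca}
B.~Cadorel.
\newblock Subvarieties of quotients of bounded symmetric domains.
\newblock arXiv:1809.10978.

\bibitem{FL}
S.~Friedland and R.~Loewy.
\newblock Subspaces of symmetric matrices containing matrices with a multiple first eigenvalue.
\newblock {\em Pacific J. Math.}, 62:389--399, 1976.

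\bibitem{Lax}
P.~D. Lax.
\newblock The multiplicity of eigenvalues.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 6:213--214, 1982.

\bibitem{Li}
Q.~Li.
\newblock Nilpotent Higgs bundles and the Hodge metric on the Calabi-Yau moduli.
\newblock arXiv:2005.13939.

\bibitem{Lu1}
Z.~Lu.
\newblock On the geometry of classifying spaces and horizontal slices.
\newblock {\em Amer. J. Math.}, 121:177--198, 1999.

\bibitem{Lu2}
Z.~Lu.
\newblock On the Hodge metric of the universal deformation space of Calabi-Yau threefolds.
\newblock {\em J. Geom. Anal.}, 11:103--118, 2001.

\bibitem{LS}
Z.~Lu and X.~Sun.
\newblock Weil-Petersson geometry on moduli space of polarized Calabi-Yau manifolds.
\newblock {\em J. Inst. Math. Jussieu}, 3:185--229, 2004. arXiv:math/0510020.

\bibitem{Ness}
L.~Ness.
\newblock A stratification of the null cone via the moment map.
\newblock {\em Amer. J. Math.}, 106:1281--1329, 1984.

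\bibitem{Sch}
W.~Schmid.
\newblock Variation of Hodge structure: the singularities of the period mapping.
\newblock {\em Invent. Math.}, 22:211--319, 1973.

\bibitem{T}
G.~Tian.
\newblock Smoothness of the universal deformation space of compact Calabi-Yau manifolds and its Petersson-Weil metric.
\newblock In {\em Mathematical aspects of string theory}, pages 629--646. World Scientific, 1987.

\bibitem{W}
X.~Wang.
\newblock Curvature restrictions on a manifold with a flat Higgs bundle.
\newblock arXiv:1608.00777.

\end{thebibliography}

\end{document}
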